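\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.4in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sing}{\mathfrak{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A short proof of eventual monotonicity for self-conjugate core partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $sc_t(n)$ count the self-conjugate $t$-core partitions of $n$. A theorem of
Alpoge says that, if $t=6$ or $t\geq 8$, then $sc_{t+2}(n)>sc_t(n)$ beyond an
effectively computable point. We give a short proof, which also yields his
asymptotic formula for $t\geq 10$ with the same error term. One application of
Poisson summation and a pigeonhole argument treat all $t\geq 10$ at once. The
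remaining input, $sc_8(n)\gg n$, is obtained by writing down reduced binary
quadratic forms, and this repairs a gap in the original argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Core partitions entered combinatorics through the symmetric groups. For a prime
$p$, the $p$-cores of size $n$ label the characters of $S_n$ of $p$-defect zero,
and the self-conjugate ones label those among them which break in two on
restriction to $A_n$. Counting these partitions is a problem in number theory,
since they correspond to lattice points on spheres.

Hanusa and Nath \cite{hn} conjectured that, in suitable ranges, there are more
self-conjugate $(t+2)$-cores of $n$ than self-conjugate $t$-cores. Alpoge
\cite{alpoge} treated fixed $t$ and large $n$, by applying the circle method to eta
quotients and by computing with modular forms. In this paper we reach the same
conclusion much more quickly by working with the lattice points.

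\section{Preliminaries}

The hook of a box in a Young diagram consists of that box, the later boxes in its
row, and the lower boxes in its column.

\begin{defn}
A partition is a \emph{self-conjugate $t$-core} if its diagram equals its transpose
and has no hook of size divisible by $t$.
\end{defn}

The generating function for these partitions is due to Olsson \cite{olsson} and to
Garvan, Kim, and Stanton \cite{gks}, and the description by lattice points also goes
back to \cite{gks}. The link with sums of squares was exploited by Baldwin, Depweg,
Ford, Kunin, and Sze \cite{bdfks}, who showed that every $n\neq 2$ has a
self-conjugate $t$-core when $t=8$ or $t\geq 10$; see also Males and Tripp
\cite{mt}. For ordinary cores, Anderson \cite{anderson} proved eventual monotonicity
by the circle method, and Ono and Sze \cite{os} related $4$-cores to class numbers.

The closest work is \cite{alpoge}, which adapts Anderson's method, and which is the
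only earlier treatment of Theorem \ref{mono} that we know. Our references to it are
to the arXiv version. Its formula for self-conjugate $6$-cores was later corrected
by Hanson and Jameson \cite{hj}; we will not need that formula.

\section{Main results}

Let $sc_t(n)$ be the number of self-conjugate $t$-cores of size $n$, and put
\[
d:=\lfloor t/2\rfloor,\qquad \kappa:=\frac d2,\qquad \delta:=\frac{t^2-1}{24},
\qquad e(z):=e^{2\pi i z}.
\]
Every constant implied by $O$, $\ll$, $\gg$, or $\asymp$ is effectively computable
and depends at most on $t$. Fractions $h/k$ are in lowest terms with $k\geq 1$, and
complex powers are principal.

Our goal is the following statement.

\begin{thm}[Cf.\ Theorem 2 of \cite{alpoge}]\label{mono}
If $t=6$ or $t\geq 8$, there is an effectively computable $n_0(t)$ such that
$sc_{t+2}(n)>sc_t(n)$ for all $n\geq n_0(t)$.
\end{thm}

A trivial upper bound for $sc_t(n)$ will suffice, so all the work lies in bounding
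$sc_{t+2}(n)$ from below. The next two theorems do this.

\begin{thm}[Cf.\ Theorem 3 of \cite{alpoge}]\label{asymp}
For $t\geq 10$ and $n\geq 1$,
\begin{equation}\label{formula}
sc_t(n)=\frac{(\pi/t)^{\kappa}}{\Gamma(\kappa)}\,\Sing_t(n)\,(n+\delta)^{\kappa-1}
+O(n^{\kappa/2}),
\end{equation}
where, for certain $24k$-th roots of unity $\tilde\omega_{h,k}$,
\begin{equation}\label{series}
\Sing_t(n)=\sum_{\substack{(k,t)=1\\ k\not\equiv 2\bmod 4}}
\left(\frac{(2,k)}{k}\right)^{\kappa}
\sum_{h\in(\Z/k\Z)^\times}\tilde\omega_{h,k}\,e\left(-\frac{hn}{k}\right).
\end{equation}
Moreover $\Sing_t(n)$ lies between two positive absolute constants, so that
$sc_t(n)\asymp n^{\kappa-1}$ for $n\gg 1$.
\end{thm}

Let $H(D)$ be the Hurwitz class number. It counts the $\mathrm{SL}_2(\Z)$-classes of
positive definite integral forms $AX^2+BXY+CY^2$ with $4AC-B^2=D$, primitive or not,
the classes of multiples of $X^2+Y^2$ and $X^2+XY+Y^2$ having weights $\frac12$ and
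$\frac13$.

\begin{thm}\label{eight}
For $n\geq 0$ and $N:=8n+21$,
\begin{equation}\label{classsum}
sc_8(n)=\frac12\sum_{\substack{0<a<\sqrt N\\ a^2\equiv 8n+1\bmod 32}}H(N-a^2).
\end{equation}
Moreover $sc_8(n)\gg n$ for $n\gg 1$.
\end{thm}

In \cite[Theorem 4]{alpoge} this lower bound, on which the case $t=6$ of Theorem
\ref{mono} rests, is deduced from the assertion that $2sc_8(n)$ counts the
nonnegative solutions of $8n+21=x^2+y^2+2z^2+2w^2$. That assertion omits parity
conditions and is false: $sc_8(2)=0$, whereas $37=1^2+6^2$. Theorem \ref{eight}
closes the gap.

Our tools are classical. Comparing a theta function with the sum of its singular
parts at all rationals, and factoring the singular series, are ideas of Hardy
\cite{hardy}. The passage from a pointwise bound to a bound on coefficients is
Hecke's \cite{hecke}. We prove the pointwise bound directly, with no appeal to
modularity or to general theorems on quadratic forms in five or more variables. The
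terms of \eqref{classsum} are the class numbers that Ono and Sze \cite{os} attached
to $4$-cores, and counting reduced forms is the standard way to average class
numbers.

Compared with \cite{alpoge}, the proof of Theorem \ref{mono} needs no multiplier
systems and no Farey dissection, and odd $t$, including $t=11$, needs no separate
analysis. Siegel's mass formula and the machine-computed expression for $sc_9(n)$ in
terms of elliptic curves also disappear.

\section{Proofs}

Let $\Im z>0$ and $q:=e(z)$. The generating function, from \cite[(2.40)]{olsson} and
\cite[(7.1)]{gks}, is
\begin{equation}\label{product}
F_t(z):=\sum_{n\geq 0}sc_t(n)q^n
=\prod_{j\geq 1}(1-q^{2tj})^{d}
\prod_{\substack{j\geq 1\text{ odd}\\ t\nmid j}}(1+q^j).
\end{equation}
Let $c:=(t-1,t-3,\ldots,t+1-2d)\in\Z^d$ and $Q(x):=t|x|^2+c\cdot x$. As $b$ runs over
the entries of $c$, the numbers $t\pm b$ run over the odd integers in $(0,2t)$ other
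than $t$. Multiplying Jacobi's triple product identity
\[
\sum_{x\in\Z}q^{tx^2+bx}=\prod_{j\geq 1}(1-q^{2tj})(1+q^{2tj-t+b})(1+q^{2tj-t-b})
\]
over these $b$ therefore gives
\begin{equation}\label{lattice}
sc_t(n)=\#\{x\in\Z^d: Q(x)=n\}.
\end{equation}
Since $|c|^2=t(t^2-1)/6$, we also have
\begin{equation}\label{square}
Q(x)+\delta=t\left|x+\frac{c}{2t}\right|^2.
\end{equation}
Finally, put $P(z):=\prod_{j\geq1}(1-q^j)^{-1}$, and note that
\begin{equation}\label{odd}
\prod_{j\geq 1\text{ odd}}(1+q^j)=\frac{P(z)P(4z)}{P(2z)^2}.
\end{equation}

\subsection{Proof of Theorem \ref{eight}}

We use two theorems of Gauss. The first is the identity
\[
\psi(z):=\sum_{a\geq 1\text{ odd}}q^{(a^2-1)/8}=\frac{P(z)}{P(2z)^2}.
\]
The second says that a positive integer $M\equiv 1\pmod 4$ has exactly $12H(4M)$
representations as a sum of three squares of integers (see
\cite[Theorem 8.5]{ono}).

By \eqref{product} and \eqref{odd}, $F_8(z)=\psi(z)\psi(4z)\psi(8z)^2$. So $sc_8(n)$
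counts the solutions in positive odd integers $a,x_1,x_2,x_3$ of
\[
N=a^2+4M,\qquad M=x_1^2+2x_2^2+2x_3^2=x_1^2+(x_2+x_3)^2+(x_2-x_3)^2.
\]
Necessarily $M\equiv 5\pmod 8$, that is, $a^2\equiv 8n+1\pmod{32}$. Fix such an
$a<\sqrt N$. Three squares with sum $M$ are congruent to $1,4,0$ modulo $8$ in some
order. Hence the odd triples $(x_1,x_2,x_3)$, of any signs, correspond bijectively
to the $4H(4M)$ representations of $M$ whose first square is odd. One eighth of
these triples are positive, which proves \eqref{classsum}.

For the lower bound, fix an odd $a_0$ with $a_0^2\equiv 8n+1\pmod{32}$; one of
$1,3,5,7$ will do. Take any odd $A$ with $1\leq A\leq\sqrt N/17$ and any
$u\in(\Z/A\Z)^\times$. Since $A$ is odd, we can solve
\[
a-B\equiv u,\qquad a+B\equiv Nu^{-1}\pmod A
\]
with $0<a<16A$, $a\equiv a_0\pmod{16}$, $|B|<A$, and $B$ even. This $a$ occurs in
\eqref{classsum}. The integer $N-a^2+B^2$ is divisible by $A$ and by $4$, and it
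exceeds $289A^2-256A^2>4A^2$. So it equals $4AC$ for an integer $C>A$.

We have produced a form $(A,B,C)$ with $4AC-B^2=N-a^2$ and $|B|<A<C$. Forms obeying
these inequalities are reduced, hence pairwise inequivalent, and have weight $1$.
Also $(a,A,B)$ determines $u$. Therefore
\[
2sc_8(n)\geq\sum_{\substack{A\leq\sqrt N/17\\ A\text{ odd}}}\varphi(A)\gg N
\qquad (N\geq 289),
\]
because M\"obius inversion gives $2X^2/\pi^2+O(X\log 2X)$ for the sum of
$\varphi(A)$ over odd $A\leq X$. \qed

\subsection{Proof of Theorem \ref{asymp}}

In this subsection $t\geq 10$, so $\kappa\geq 5/2$.

\subsubsection{Gauss sums}

For $r=h/k$ and $m\in\Z^d$, let
\[
G(r,m):=k^{-d}\sum_{x\in(\Z/k\Z)^d}e\left(\frac{hQ(x)+m\cdot x}{k}\right),
\qquad G(r):=G(r,0).
\]

\begin{lem}\label{gauss}
We have $|G(r,m)|\leq(2t/k)^\kappa$. If $(k,t)=1$ and $k\not\equiv2\pmod 4$, then
$|G(r)|=((2,k)/k)^\kappa$. Otherwise $G(r)=0$.
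\end{lem}

\begin{proof}
We have $Q(x+u)-Q(x)=Q(u)+2t\,x\cdot u$. Expanding the square and summing over $x$
gives
\[
|G(r,m)|^2=k^{-d}\sum_{\substack{u\in(\Z/k\Z)^d\\ 2tu=0}}
e\left(\frac{hQ(u)+m\cdot u}{k}\right).
\]
There are $(2t,k)^d$ terms, whence the first claim. Now let $m=0$ and $(k,t)=1$. If
$k$ is odd, only $u=0$ occurs. If $k$ is even, then $u\in\{0,k/2\}^d$, the product
$ht$ is odd, and $c$ has even entries, so the sum is $(1+(-1)^{k/2})^d$. Finally, if
a prime $p$ divides $(k,t)$, then replacing $x_1$ by $x_1+k/p$ changes $Q(x)$ by
$-k/p$ modulo $k$. Thus $G(r)=e(-h/p)G(r)$, and $G(r)=0$.
\end{proof}

Define
\[
\Sing_t(n):=\sum_{r\in\Q/\Z}G(r)e(-nr).
\]
By the lemma this converges absolutely and has the shape \eqref{series}, with
$\tilde\omega_{h,k}:=G(h/k)/|G(h/k)|$.

\subsubsection{The asymptotic formula}

Write $y:=\Im z$, and for $r\in\Q$ put
\[
\Theta(z):=e(\delta z)F_t(z),\qquad
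T_r(z):=e(\delta r)\,G(r)\,\bigl(-2it(z-r)\bigr)^{-\kappa}.
\]

\begin{lem}\label{compare}
Uniformly for $0<y\leq 1$, we have
$\Theta(z)=\sum_{r\in\Q}T_r(z)+O(y^{-\kappa/2})$.
\end{lem}

\begin{proof}
We show that one term approximates $\Theta(z)$ and that all the others together are
small. Let $r=h/k$ and $w:=z-r$. By \eqref{lattice} and \eqref{square},
\[
\Theta(z)=e(\delta r)\sum_{x\in\Z^d}e(rQ(x))f(x),\qquad
f(x):=e\left(tw\left|x+\frac{c}{2t}\right|^2\right).
\]
Poisson summation on each residue class modulo $k$ turns this into
\[
\Theta(z)=e(\delta r)\sum_{m\in\Z^d}G(r,m)\hat f(m/k),\qquad
\hat f(\xi)=(-2itw)^{-\kappa}\,e\left(\frac{c\cdot\xi}{2t}-\frac{|\xi|^2}{4tw}\right).
\]
The term $m=0$ is $T_r(z)$. With $Y:=y/|kz-h|^2$, Lemma \ref{gauss} thus gives
\begin{equation}\label{poisson}
|T_r(z)|\leq|kz-h|^{-\kappa},\qquad
|\Theta(z)-T_r(z)|\leq y^{-\kappa/2}\,Y^{\kappa/2}\sum_{m\neq0}e^{-\pi|m|^2Y/(2t)}.
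\end{equation}

List the lattice points $kz-h$, one for each $h/k\in\Q$, as $v_0,v_1,\ldots$ in order
of nondecreasing absolute value, and let $r_0,r_1,\ldots$ be the corresponding
fractions. Dirichlet's approximation theorem provides $h/k$ with $k\leq y^{-1/2}$ and
$|k\Re z-h|\leq y^{1/2}$, so $|v_0|^2\leq 2y$. For $r=r_0$ we therefore have
$Y\geq\frac12$, and \eqref{poisson} gives
\[
\Theta(z)-T_{r_0}(z)\ll y^{-\kappa/2}\,Y^{\kappa/2}e^{-\pi Y/(2t)}\ll y^{-\kappa/2}.
\]

Any two of the $v_j$ span a parallelogram of area $|hk'-h'k|y\geq y$. They all lie in
the upper half-plane, so for $j\geq1$ some two of $v_0,\ldots,v_j$ make an angle of at
most $\pi/j$. Hence $y\leq\pi|v_j|^2/j$. As $\kappa>2$, it follows that
\[
\sum_{j\geq1}|T_{r_j}(z)|\leq\sum_{j\geq1}\left(\frac{\pi}{jy}\right)^{\kappa/2}
\ll y^{-\kappa/2}.\qedhere
\]
\end{proof}

Put $\nu:=n+\delta$ and $y:=1/\nu$, and insert Lemma \ref{compare} into
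\[
sc_t(n)=\int_{iy}^{1+iy}\Theta(z)e(-\nu z)\,dz.
\]
Since $|e(-\nu z)|=e^{2\pi}$ on the path, the error contributes $O(n^{\kappa/2})$. With
$w=z-r$, the term $T_r$ contributes the integral of
$G(r)e(-nr)(-2itw)^{-\kappa}e(-\nu w)$ over the segment $[-r,1-r]+iy$. As $r$ runs
through a class modulo $\Z$, these segments tile the line $\R+iy$. Everything
converges absolutely, so
\[
sc_t(n)=\Sing_t(n)\int_{\R+iy}(-2itw)^{-\kappa}e(-\nu w)\,dw+O(n^{\kappa/2}).
\]
Fourier inversion applied to
$\int_0^\infty u^{\kappa-1}e(uw)\,du=\Gamma(\kappa)(-2\pi iw)^{-\kappa}$ shows that the
integral here is $(\pi/t)^\kappa\nu^{\kappa-1}/\Gamma(\kappa)$. This proves
\eqref{formula}.

\subsubsection{Bounding the singular series}

The number $G(r)e(-nr)$ is the mean value of the periodic function
$x\mapsto e(r(Q(x)-n))$. By the Chinese remainder theorem, its value at a sum of
fractions with coprime denominators is the product of its values at those fractions.
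Hence
\[
\Sing_t(n)=\prod_p(1+\epsilon_p),
\]
where $\epsilon_p$ collects the terms with denominator $p,p^2,\ldots$. Pairing $r$ with
$-r$ shows that $\epsilon_p$ is real.

Now apply Lemma \ref{gauss}. For odd $p$ there are fewer than $p^j$ terms with
denominator $p^j$, each of size at most $p^{-j\kappa}$. For $p=2$ the term with
denominator $2$ vanishes, and for $j\geq1$ there are $2^j$ terms with denominator
$2^{j+1}$, each of size at most $2^{-j\kappa}$. So for every prime $p$,
\[
|\epsilon_p|\leq\sum_{j\geq1}p^{j(1-\kappa)}\leq\frac{1}{p^{3/2}-1}<1.
\]
Thus $\Sing_t(n)$ lies between the two positive constants
$\prod_p\bigl(1\pm(p^{3/2}-1)^{-1}\bigr)$. Since $\kappa-1>\kappa/2$, formula
\eqref{formula} gives $sc_t(n)\asymp n^{\kappa-1}$ for $n\gg1$.

\subsubsection{The roots of unity}

It remains to identify the $\tilde\omega_{h,k}$ with the roots of unity in
\cite{alpoge}. This is not needed for Theorem \ref{mono}. For $r=h/k$ let
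$\omega(r):=e(s(h,k)/2)$, where $s(h,k)\in\frac1{6k}\Z$ is the Dedekind sum. By
Dedekind's functional equation \cite[Chapters 3 and 5]{apostol},
$P(r+iy)/|P(r+iy)|\to\omega(r)$ as $y\to0$. On the other hand, \eqref{poisson} at
$z=r+iy$, where $Y=1/(k^2y)$, gives $(2ty)^\kappa F_t(r+iy)\to G(r)$. When
$G(r)\neq0$, comparing arguments in \eqref{product} and \eqref{odd} shows that
$\tilde\omega_{h,k}$ equals
\[
\frac{\omega(r)\,\omega(4r)}{\omega(2r)^2\,\omega(2tr)^{t/2}}\quad(t\text{ even}),
\qquad
\frac{\omega(r)\,\omega(4r)}
{\omega(2r)^2\,\omega(2tr)^{(t-5)/2}\,\omega(tr)\,\omega(4tr)}\quad(t\text{ odd}).
\]
These are the $24k$-th roots of unity in the transformation law for $F_t$ in
\cite{alpoge}. \qed

\subsection{Proof of Theorem \ref{mono}}

By \eqref{lattice} and \eqref{square}, $sc_t(n)$ counts the $x\in\Z^d$ with
$|2tx+c|^2=4t(n+\delta)$. There are $O(n^{\kappa-1})$ choices for the first $d-2$
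coordinates. The last two then give a representation of an integer $M\ll n$ as a sum
of two nonzero squares. There are at most $4\tau(M)\ll n^{1/4}$ of these, where $\tau$
is the divisor function. Hence
\[
sc_t(n)\ll n^{\kappa-3/4}.
\]
Replacing $t$ by $t+2$ increases $\kappa$ by $\frac12$. So Theorem \ref{eight} (if
$t=6$) or Theorem \ref{asymp} (if $t\geq8$) gives
\[
sc_{t+2}(n)\gg n^{\kappa-1/2}\qquad(n\gg1).
\]
All the constants are effective, and the theorem follows. \qed

\end{document}
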